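\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\A{\mathbb A}\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}
\def\o{\mathfrak o}\def\cc{\mathfrak c}
\def\GL{\mathrm{GL}}\def\PGL{\mathrm{PGL}}\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}\def\GSp{\mathrm{GSp}}\def\PGSp{\mathrm{PGSp}}
\def\OO{\mathrm O}\def\SO{\mathrm{SO}}\def\GO{\mathrm{GO}}\def\GSO{\mathrm{GSO}}
\def\Ad{\mathrm{Ad}}\def\std{\mathrm{std}}\def\diag{\operatorname{diag}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\<{\langle}\def\>{\rangle}\def\bs{\backslash}

\title{Jacquet integrals and Petersson norms of generic cusp forms on $\GSp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
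We give a short proof of the formula of Chen and Ichino relating the Petersson norm of a generic newform on $\GSp_4$ of square-free level to the adjoint $L$-value. Each local constant, including that of a discrete series representation, is computed directly from a product of two Jacquet integrals.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Hecke eigenform can be normalized by its first Fourier coefficient or by its $L^2$-norm. For elliptic modular forms, Rankin's method shows that the two normalizations differ by an adjoint $L$-value. Lapid and Mao \cite{LM} conjectured such a relation for every quasi-split group and proved it for $\GL_n$. Furusawa and Morimoto \cite[Theorem 6.3]{FM} treated $\GSp_4$, and Lapid, Mao, and Morimoto \cite{LMM} recently treated symplectic and even orthogonal groups, for representations tempered at infinity. In these results the local factors are unevaluated integrals of matrix coefficients over a maximal unipotent subgroup.

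For newforms on $\GSp_4$, a fully explicit formula is due to Chen and Ichino \cite{CI}. They considered a direct evaluation of the archimedean integral to be out of reach. Instead they compared two zeta integrals on $\GSp_8$, computed the norms of endoscopic lifts, and recovered the local constants by globalization and analytic continuation. In this paper we evaluate the local integrals and obtain their theorem in full.

\subsection{The formula of Chen and Ichino}

The general statement is Theorem \ref{T:main}. Over $\Q$ and in level one it reads as follows.

\begin{thm}
Let $\pi$ be a globally generic cuspidal representation of $\PGSp_4(\A_\Q)$, unramified at all primes, whose archimedean component is of type {\rm (DS)} or {\rm (PS)}. Let $f\in\pi$ be normalized as in \S\,\ref{SS:main}. Then
\[
\<f,f\>=2^c\,\frac{L(1,\pi,\Ad)}{\xi(2)\xi(4)}\times
\begin{cases}
2^{\lambda_1-\lambda_2+5}\pi^{3\lambda_1-\lambda_2+5}(1+\lambda_1-\lambda_2)^{-1}&\text{for type {\rm (DS)}},\\
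2^{-4}&\text{for type {\rm (PS)}},
\end{cases}
\]
with $c=1$ for stable $\pi$ and $c=2$ for endoscopic $\pi$.
\end{thm}

\subsection{An outline of the proof}

There are three steps.
\begin{itemize}
\item We define a Whittaker integral $\Lambda(F)$ for every function $F$ of uniform moderate growth. On a matrix coefficient of \emph{any} principal series it is a product of two Jacquet integrals. At finite places this is the stable integral of \cite[\S 2]{LM}. At real places it replaces the ad hoc definition of \cite[\S 2.5]{LM} and the regularization of \cite{SV} for tempered representations.
\item We express $\<f,f\>$ in terms of $\Lambda$, by transporting the formula for $\GL_4$ or $\GL_2\times\GL_2$ along a theta lift. This strategy is that of \cite[Appendix A]{FM}; see also \cite{LMM}. We do not use the results of those papers. The continuity of $\Lambda$ reduces the transport to one Fourier inversion, whether or not $\pi$ is tempered.
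\item We embed each $\pi_v$ in a principal series and compute the two Jacquet integrals. For a discrete series representation, one shift of contour does this.
\end{itemize}
The global inputs are the Rallis inner product formula and the description of the two theta lifts, on which \cite{CI} also relies, and the Rankin--Selberg formula for $\GL_n$. No result of \cite{CI} is used.

\section{Main result}

\subsection{Notation}

Let $k$ be a totally real number field with adele ring $\A$. Put $e(x)=e^{2\pi ix}$. Let $\psi$ be the character of $k\bs\A$ with $\psi_v=e$ at all real places. For finite $v$, the symbols $\o_v,\varpi_v,q_v$ have their usual meanings, and $\varpi_v^{\cc_v}\o_v$ is the different. Put $\zeta_v(s)=(1-q_v^{-s})^{-1}$ for finite $v$, $\zeta_v(s)=\pi^{-s/2}\Gamma(s/2)$ for real $v$, and $\xi=\prod_v\zeta_v$. A superscript $S$ removes the Euler factors in $S$.

Let $G=\GSp_4$, defined by the alternating matrix $w_0=\left(\begin{smallmatrix}0&-\mathbf 1_2\\ \mathbf 1_2&0\end{smallmatrix}\right)$. The unipotent radical $U$ of its standard Borel subgroup $B$ consists of the matrices
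\begin{equation}\label{E:u}
u=\begin{pmatrix}1&x&a&b\\0&1&b-xy&y\\0&0&1&0\\0&0&-x&1\end{pmatrix},
\qquad\text{and we put}\quad \psi_U(u)=\psi(-x-y).
\end{equation}
The paramodular group $\mathrm K(\varpi_v)$ is the stabilizer in $G(k_v)$ of the lattice of column vectors $\o_v\oplus\o_v\oplus\varpi_v\o_v\oplus\o_v$. We identify $\Sp_4(\R)\cap\OO(4)$ with $\mathrm U(2)$ by $\left(\begin{smallmatrix}X&Y\\-Y&X\end{smallmatrix}\right)\mapsto X+iY$. Right translation is denoted by $R$.

\subsection{Measures}

Semisimple and unipotent groups over $k$ carry the local measures given by a rational invariant top form and the self-dual measures on the $k_v$. Their product is the Tamagawa measure. On $U$ we use $dx\,dy\,da\,db$. We write $(\ ,\ )$ for the inner product of cusp forms with respect to the \emph{probability} measure on the automorphic quotient modulo the center. The Petersson norm for the Tamagawa measure of $\PGSp_4$ is $\<f,f\>=2(f,f)$.

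\subsection{Automorphic representations of $\GSp_4$}

Let $\pi$ be an irreducible globally generic cuspidal representation of $G(\A)$ with trivial central character. Its strong lift $\Pi$ to $\GL_4$ is either cuspidal, or equal to $\sigma_1\boxplus\sigma_2$ for distinct cuspidal representations $\sigma_i$ of $\PGL_2(\A)$ \cite[Theorem 12.1]{GT}. Accordingly $\pi$ is called stable or endoscopic. The completed $L$-function $L(s,\pi,\Ad)=L(s,\Pi,\mathrm{Sym}^2)$ and its local factors are finite and non-zero at $s=1$.

\subsection{Main result}\label{SS:main}

Suppose that the paramodular conductor $\mathfrak n$ of $\pi$ is square-free, and that at each real place $\pi_v|_{\Sp_4(\R)}$ has one of the following forms. The parameter $\lambda=(\lambda_1,\lambda_2)$ depends on $v$.
\begin{itemize}
\item[(DS)] The sum $D_{(\lambda_1,\lambda_2)}\oplus D_{(-\lambda_2,-\lambda_1)}$ of the (limits of) discrete series with these Blattner parameters, where $1-\lambda_1\le\lambda_2\le0$.
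\item[(PS)] The principal series induced from $|\ |^{\lambda_1}\boxtimes|\ |^{\lambda_2}$.
\end{itemize}
Take $f=\bigotimes f_v\in\pi$ as follows. At a finite place, $f_v$ is fixed by $G(\o_v)$ if $v\nmid\mathfrak n$ and by $\mathrm K(\varpi_v)$ if $v\mid\mathfrak n$. For type (DS), it is a lowest weight vector in the minimal $\mathrm U(2)$-type of $D_{(-\lambda_2,-\lambda_1)}$. For type (PS), it is fixed by $\mathrm U(2)$. We normalize
\[
W_f(g)=\int_{U(k)\bs U(\A)}f(ug)\overline{\psi_U(u)}\,du=\prod_vW_v(g_v)
\]
as in \cite{CI}. At a finite place, $W_v(t_v)=1$ for $t_v=\diag(\varpi_v^{-\cc_v},1,\varpi_v^{2\cc_v},\varpi_v^{\cc_v})$. For type (DS), following Moriyama \cite{Mo},
\begin{equation}\label{E:DS}
\begin{split}
W_v(1)=\frac{e^{-2\pi}}{(2\pi i)^2}\iint&(4\pi^3)^{(\lambda_1+1-s_1)/2}(4\pi)^{(\lambda_2-s_2)/2}\\
&\times\Gamma(\tfrac{s_1+s_2+1}2-\lambda_2)\Gamma(\tfrac{s_1+s_2+1}2)\Gamma(\tfrac{s_1}2)\Gamma(-\tfrac{s_2}2)\,ds_1\,ds_2,
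\end{split}
\end{equation}
on vertical lines with $\Re s_1>0>\Re s_2$ and $\Re(s_1+s_2)>-1$. For type (PS), put $\mu_1=(\lambda_1+\lambda_2)/2$, $\mu_2=(\lambda_1-\lambda_2)/2$, and
\[
M_\lambda(s_1,s_2)=\frac{\prod_{j,\pm}\Gamma(\frac{s_1\pm\lambda_j}2)\Gamma(\frac{s_2\pm\mu_j}2)}{2^4\pi^{s_1+s_2}\prod_\pm\Gamma(\frac{s_1+s_2\pm\mu_1}2)}\,
{}_3F_2\big(\tfrac{s_1}2,\tfrac{s_2+\mu_2}2,\tfrac{s_2-\mu_2}2;\tfrac{s_1+s_2+\mu_1}2,\tfrac{s_1+s_2-\mu_1}2;1\big).
\]
By Ishii \cite[Theorem 3.2, Proposition 3.5]{Is}, the spherical Whittaker function is, up to a scalar,
\begin{equation}\label{E:PS}
\mathcal W_\lambda(\diag(a_1,a_2,a_1^{-1},a_2^{-1}))=\frac{a_1^2a_2}{(2\pi i)^2}\iint M_\lambda(s_1,s_2)(a_1/a_2)^{-s_1}a_2^{-2s_2}\,ds_1\,ds_2
\end{equation}
for $a_1,a_2>0$, where $\Re s_1>\max|\Re\lambda_j|$ and $\Re s_2>\max|\Re\mu_j|$. This function is entire and Weyl-invariant in $\lambda$. We take $W_v=\mathcal W_\lambda$, so that $W_v(1)$ has the value prescribed in \cite{CI}.

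\begin{thm}[{\cite[Theorem 2.1]{CI}}]\label{T:main}
Put $c=1$ if $\pi$ is stable and $c=2$ if $\pi$ is endoscopic. Then
\[
\<f,f\>=2^c\,\frac{L(1,\pi,\Ad)}{\xi(2)\xi(4)}\prod_vC(\pi_v),
\]
where
\[
C(\pi_v)=\begin{cases}
q_v^{-5\cc_v}&\text{if }v\nmid\infty\mathfrak n,\\
q_v^{-1-5\cc_v}\zeta_v(2)^{-1}\zeta_v(4)&\text{if }v\mid\mathfrak n,\\
2^{\lambda_1-\lambda_2+5}\pi^{3\lambda_1-\lambda_2+5}(1+\lambda_1-\lambda_2)^{-1}&\text{for type {\rm (DS)}},\\
2^{-4}&\text{for type {\rm (PS)}}.
\end{cases}
\]
\end{thm}

\section{Whittaker integrals}

In this section $H$ is a split reductive group over $k$, with maximal unipotent subgroup $U$, generic character $\psi_U$, and longest Weyl element $w_0$. Let $S$ be a finite set of places and $k_S=\prod_{v\in S}k_v$.

\subsection{Regularization}

A family of smooth functions on $H(k_S)$ is \emph{tame} if both of the following hold.
\begin{itemize}
\item Its members are bi-invariant under one compact open subgroup of the non-archimedean factor.
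\item For some $m$, every two-sided archimedean derivative is $O(\|g_\infty\|^m)$, uniformly in the family and locally uniformly in the non-archimedean variables.
\end{itemize}
The exponent $m$ must not depend on the derivative. Matrix coefficients of smooth vectors in unitary or principal series representations are tame.

\begin{lemma}\label{L:reg}
There are factorizable functions $h_j\in C_c^\infty(U(k_S))$, with $0\le h_j\le1$ and $h_j\to1$ pointwise, such that
\[
\Lambda(F)=\lim_{j\to\infty}\int_{U(k_S)}F(u)h_j(u)\overline{\psi_U(u)}\,du
\]
exists uniformly on every tame family.
\end{lemma}

The proof is in \S\,\ref{S:conv}. It follows that $\Lambda$ factors over the places, and that it is the ordinary integral when $F|_U$ is integrable. Moreover,
\begin{equation}\label{E:cont}
F_j\to F\text{ pointwise in a tame family}\quad\Longrightarrow\quad\Lambda(F_j)\to\Lambda(F).
\end{equation}
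Every tame $F$ is such a limit of the compactly supported functions $F\cdot(\chi*\mathbf 1_C*\chi)$, where $\chi\in C_c^\infty(H(k_S))$ has integral $1$ and $C$ runs through an exhaustion by compact sets. Hence $\Lambda$ transforms like the ordinary integral under left and right translation by $U$, and under conjugation by the torus.

\subsection{Principal series}

Let $S=\{v\}$. Pair the normalized principal series $I(\chi)$ and $I(\chi^{-1})$ by $[\phi,\phi^\vee]=\int_U\phi(w_0u)\phi^\vee(w_0u)\,du$. The Jacquet integral
\[
J(\phi)=\int_U\phi(w_0u)\overline{\psi_U(u)}\,du
\]
continues holomorphically to all $\chi$ and spans the space of continuous Whittaker functionals on $I(\chi)$; see \cite{CS} and \cite[Theorem 15.4.1]{Wa}. Let $J^\vee$ be the same integral for the character $\overline{\psi_U}$.

\begin{lemma}\label{L:ps}
For all $\chi$, $\phi\in I(\chi)$, and $\phi^\vee\in I(\chi^{-1})$, we have $\Lambda([R(\cdot)\phi,\phi^\vee])=J(\phi)J^\vee(\phi^\vee)$.
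\end{lemma}

\begin{proof}
The left-hand side is equivariant in each vector. It is also continuous, since bounded sets of vectors give tame families. It is therefore a constant multiple of the right-hand side. If $\phi(w_0\,\cdot)$ and $\phi^\vee(w_0\,\cdot)$ are compactly supported on $U$, so is the matrix coefficient, and Fubini's theorem shows that the constant is $1$.
\end{proof}

For finite $v$ this is a case of \cite[Proposition 2.8]{LM}.

\subsection{A global constant}

Let $H$ be $\PGSp_4$, $\PGL_4$, or $\PGL_2\times\PGL_2$, and let $\Delta_H$ be $\xi(2)\xi(4)$, $\xi(2)\xi(3)\xi(4)$, or $\xi(2)^2$, respectively. Let $\sigma$ be a globally generic cuspidal representation of $H(\A)$. Take $S$ large, and for $f\in\sigma$ unramified outside $S$ put $F_f(g)=(\sigma(g)f,f)$ on $H(k_S)$. By uniqueness of Whittaker functionals, there is a constant $\kappa(\sigma)$ such that
\begin{equation}\label{E:kappa}
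\Lambda(F_f)=\kappa(\sigma)\,\frac{L^S(1,\sigma,\Ad)}{\Delta_H^S}\,|W_f(1)|^2
\end{equation}
for all such $f$. Rankin--Selberg theory, in the form given in \cite[\S 4]{LM}, yields
\begin{equation}\label{E:GL}
\kappa(\sigma)=1\qquad\text{for }H=\PGL_4\text{ and }H=\PGL_2\times\PGL_2.
\end{equation}
Let us check that the local integrals of \cite{LM} agree with $\Lambda$. At a finite place they are stable integrals, and our $h_j$ will be characteristic functions of an exhausting sequence of compact open subgroups. At a real place, $\sigma_v$ is induced from an essentially square-integrable representation of a Levi subgroup, and \cite{LM} transports the convergent integral on that subgroup by the Jacquet integral. Embed the inducing representation in a principal series. The agreement then follows from Lemma \ref{L:ps} for the Levi subgroup and for $H$, because Jacquet integrals can be taken in stages.

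\section{Theta lifts}\label{S:theta}

\subsection{Two dual pairs}

We handle both cases at once, with the following notation.
\[
\begin{array}{l|cccccc}
&G_1&G_2&\pi_1&\pi_2&r&\tau\\\hline
\pi\text{ endoscopic}&\SO_{2,2}&\Sp_4&\sigma_1\boxtimes\sigma_2&\pi&2&2\\
\pi\text{ stable}&\Sp_4&\SO_{3,3}&\pi&\Pi&3&1
\end{array}
\]
Here $\tau$ is the Tamagawa number of $G_1$. We view $\pi_i$ on the connected similitude group of $G_i$, using $\mathrm{PGSO}_{2,2}\simeq\PGL_2\times\PGL_2$ and $\mathrm{PGSO}_{3,3}\simeq\PGL_4$, and write $\Delta_i$ for the corresponding $\Delta_H$. The theta lift of $\pi_1$ is the cuspidal representation $\pi_2$; see \cite{So}, \cite[Proposition 2.2]{AS}, and \cite[\S 12]{GT}. On Satake parameters one sees that
\begin{equation}\label{E:L}
L^S(s,\pi_2,\Ad)=L^S(s,\pi_1,\Ad)L^S(s,\pi_1,\std).
\end{equation}

Let $V=k^4$ be the standard module of $G_1$, and $U_i$ the maximal unipotent subgroup of $G_i$. Write $U_2=N\rtimes N_r$, where $N$ is the Siegel radical and $N_r\subset\GL_r$ is the upper unitriangular group. The Weil representation acts on Schwartz functions on $V^r$ by
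\[
\omega(g,ba)\varphi(x)=\psi(b\cdot Q(x))\,\varphi(g^{-1}xa)\qquad(g\in G_1,\ b\in N,\ a\in N_r),
\]
where the Gram matrix $Q(x)$ is regarded as a linear form on $N$. For $f\in\pi_1$ and $h\in G_2(\A)$,
\[
\theta(f,\varphi)(h)=\int_{G_1(k)\bs G_1(\A)}f(g)\sum_{x\in V^r(k)}\omega(g,h)\varphi(x)\,dg.
\]
Throughout this section, $S$ is large, $f\in\pi_1$ is an arbitrary $K$-finite vector unramified outside $S$, and $\varphi_v$ is the characteristic function of $V^r(\o_v)$ for $v\notin S$. We identify $\varphi$ with its $S$-component.

\subsection{Rallis inner product formula}

For a measurable subset $C\subset G_1(k_S)$ and $h\in G_2(k_S)$, put
\[
\mathcal Z_C(h)=\int_C(\omega(g,h)\varphi,\varphi)_{L^2}\,F_f(g)\,dg,\qquad\mathcal Z=\mathcal Z_{G_1(k_S)}.
\]

\begin{lemma}\label{L:conv}
These integrals converge absolutely and are continuous in $\varphi$. As $C$ varies, they form a tame family.
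\end{lemma}

This is also proved in \S\,\ref{S:conv}.

\begin{lemma}\label{L:rallis}
On $G_2(k_S)$ we have
\begin{equation}\label{E:rallis}
F_{\theta(f,\varphi)}=\tau\,\frac{L^S(1,\pi_1,\std)}{\Delta_1^S\Delta_2^S}\,\mathcal Z.
\end{equation}
\end{lemma}

\begin{proof}
Consider first the pairs $(\OO_{2,2},\Sp_4)$ and $(\Sp_4,\OO_{3,3})$. All these groups have Tamagawa number $1$, and the measure on $\OO_{2,2}(k_v)$ restricts to half of that on $\SO_{2,2}(k_v)$. For an irreducible cuspidal representation with cuspidal lift, Gan, Qiu, and Takeda \cite[\S 11]{GQT} identify the inner product of two lifts with the doubling zeta integral at $s=1/2$. Its factor at $v\notin S$ is $\mathrm{vol}(G_1(\o_v))L(1,\pi_{1,v},\std)/\Delta_{2,v}$ by \cite{PSR}, and this volume is $\Delta_{1,v}^{-1}$. Their formula is thus \eqref{E:rallis} for the full isometry groups, with $1$ in place of $\tau$.

It extends to all Schwartz functions by continuity. It extends to finite sums of irreducible representations, by polarization for equivalent summands and by Howe duality for inequivalent ones. Apply it to the translates of the data by pairs of elements with equal similitude, and average over the compact group $k^\times\A^{\times2}\bs\A^\times$. This gives the same formula for the full similitude groups, as in \cite[\S 7]{GI}. It remains to pass to identity components.

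Let $\pi$ be stable. Its lift to $\GO_{3,3}$ is cuspidal, hence irreducible \cite[Proposition 2.12]{Gan}. Each local component stays irreducible on $\GSO_{3,3}$, since $\Pi_v$ is self-dual and so is fixed by the outer automorphism. The inner products over $\GO_{3,3}$ and over $\GSO_{3,3}$ are therefore proportional. The former is an average of translates of the latter, so they are equal.

Let $\pi$ be endoscopic, and let $\epsilon\in\OO_{2,2}(k)$ be a reflection, integral outside $S$. Extend $f$ to an automorphic form $f^\sharp$ on $\GO_{2,2}$ which is right invariant under $\epsilon_v$ for $v\notin S$, and is supported on the subgroup $\GO_{2,2}(k)\GSO_{2,2}(\A)\GO_{2,2}(\A^S)$ of index $2^{|S|-1}$. The lift of $f^\sharp$ is $2^{-|S|}\theta(f,\varphi)$. Its matrix coefficient is $2^{1-|S|}F_f$ on $\SO_{2,2}(k_S)$. On the coset of $\epsilon$ it vanishes because $\sigma_1\boxtimes\sigma_2\perp\sigma_2\boxtimes\sigma_1$, and on the other cosets it vanishes by the support condition. Hence the formula for $f^\sharp$ is $4^{-|S|}$ times \eqref{E:rallis} with $\tau=2$.
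\end{proof}

\subsection{Whittaker functions}

In the endoscopic case, choose a hyperbolic basis $e_1,e_2,e_1',e_2'$ of $V$ and put $x_0=(e_1,e_2-e_2')$. In the stable case, put $x_0=(e_1,e_2,e_4)$ in the standard basis. In both cases $ux_0=x_0\,p(u)$ for a surjective homomorphism $p:U_1\to N_r$, whose kernel $U_0\simeq\mathbb G_a$ is central in $U_1$. Let $X$ be the variety of linearly independent tuples $x$ with $Q(x)=Q(x_0)$. By Witt's theorem, $g\mapsto g^{-1}x_0$ identifies $U_0\bs G_1$ with $X$.

Choose a generic character $\psi_2$ of $U_2$ with $\psi_2(b)=\psi(b\cdot Q(x_0))$ on $N$. Then $\psi_1=\psi_2\circ p$ is generic on $U_1$. We can arrange that the character belonging to $\Sp_4$ is $\psi_U$. The following unfolding goes back to \cite{HPS,So}.

\begin{lemma}\label{L:unfold}
We have
\[
W_{\theta(f,\varphi)}(1)=\frac1{\Delta_1^S}\int_{U_0(k_S)\bs G_1(k_S)}\varphi(g^{-1}x_0)W_f(g)\,dg.
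\]
\end{lemma}

\begin{proof}
Integration over $N(k)\bs N(\A)$ retains the tuples $x=(x_1,\dots,x_r)$ with $Q(x)=Q(x_0)$. Here $x_2,\dots,x_r$ span a non-degenerate space orthogonal to $x_1$, so either $x\in X$ or $x_1=0$. A tuple with $x_1=0$ is fixed by the first simple root subgroup of $N_r$, on which $\psi_2$ is non-trivial. These tuples therefore contribute zero. Unfolding the sum over $X(k)$ and using $x_0\,p(u)=ux_0$, we obtain the stated integrand over $U_0(\A)\bs G_1(\A)$.

For $v\notin S$, write $g_v\in ut\,G_1(\o_v)$ with $u\in U_1(k_v)$ and $te_j=t_je_j$. The Whittaker function vanishes unless $|t_1|\le|t_2|^{\pm1}$, and $\varphi_v$ vanishes unless $|t_1|\ge1$. So $t$ is integral, and then $p(u)$ must be integral. Thus $g_v\in U_0(k_v)G_1(\o_v)$, and $v$ contributes $\Delta_{1,v}^{-1}$.
\end{proof}

\begin{prop}\label{P:global}
We have $\kappa(\pi)=2^{c-1}$.
\end{prop}

\begin{proof}
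By \eqref{E:GL}, it suffices to show that $\kappa(\pi_2)=\tau\kappa(\pi_1)$. All groups below are taken over $k_S$. Choose $f$ and $\eta\in C_c^\infty(G_1)$ such that $f'=\pi_1(\eta)f$ has $W_{f'}(1)\ne0$. Let $\Omega\subset V^r$ be the open set of independent tuples. On $\Omega$ the map $Q$ is submersive, and $X$ is one of its fibers. So we can choose $\varphi\in C_c^\infty(\Omega)$ with $\varphi(g^{-1}x_0)=\int_{U_0}\eta(zg)\,dz$. For $\theta=\theta(f,\varphi)$, Lemma \ref{L:unfold} gives
\begin{equation}\label{E:W}
W_\theta(1)=W_{f'}(1)/\Delta_1^S.
\end{equation}

The function $(\omega(g,ba)\varphi,\varphi)_{L^2}$ is compactly supported in $a$ and Schwartz in $b$, locally uniformly in $g$. Fourier inversion in $b$ gives
\begin{align*}
\int_{U_2}(\omega(g,u)\varphi,\varphi)_{L^2}\,\overline{\psi_2(u)}\,du
&=\int_{N_r}\int_X\varphi(g^{-1}xa)\overline{\varphi(x)\psi_2(a)}\,dx\,da\\
&=\int_{U_1}\int_{G_1}\eta(u^{-1}yg)\overline{\eta(y)\psi_1(u)}\,dy\,du.
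\end{align*}
Here the fiber measure on $X$ equals the quotient measure on $U_0\bs G_1$. Indeed, both come from rational invariant forms, and $S$ is large enough that their ratio is an $S$-unit.

Multiply by $F_f(g)$ and integrate over a compact set $C$. The result is $\Lambda(\mathcal Z_C)=\Lambda(F^C)$, where
\[
F^C(g)=\iint\eta(y')\overline{\eta(y)}\,(\mathbf 1_CF_f)(y^{-1}gy')\,dy\,dy'.
\]
The $F^C$ form a tame family because $F_f$ is bounded, and they tend to $F_{f'}$ as $C$ grows. Hence $\Lambda(\mathcal Z)=\Lambda(F_{f'})$ by Lemma \ref{L:conv} and \eqref{E:cont}. Combining this with \eqref{E:rallis}, \eqref{E:kappa}, \eqref{E:L}, and \eqref{E:W}, we get
\[
\Lambda(F_\theta)=\tau\kappa(\pi_1)\frac{L^S(1,\pi_2,\Ad)}{\Delta_2^S}|W_\theta(1)|^2.\qedhere
\]
\end{proof}

\section{Proof of Main Theorem}

We return to the newform $f$ of \S\,\ref{SS:main}, where $t_v$ was defined for finite $v$. For type (DS) put $t_v=1$. For type (PS) choose a positive diagonal $t_v\in\Sp_4(\R)$ with $W_v(t_v)\ne0$. Let $F_v$ be the diagonal matrix coefficient of $\pi_v(t_v)f_v$, scaled so that $F_v(1)=1$, and put
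\[
\alpha_v=\frac{L(1,\pi_v,\Ad)}{\zeta_v(2)\zeta_v(4)}\,\Lambda(F_v).
\]

\begin{prop}\label{P:local}
For every $v$, we have $\alpha_v=C(\pi_v)^{-1}|W_v(t_v)|^2\ne0$.
\end{prop}

The proof occupies \S\,\ref{S:local}. Apply \eqref{E:kappa} and Proposition \ref{P:global} to the translate of $f$ by $(t_v)_v$. Since $\<f,f\>=2(f,f)$, we find
\[
\<f,f\>\prod_{v\in S}\alpha_v=2^c\,\frac{L(1,\pi,\Ad)}{\xi(2)\xi(4)}\prod_{v\in S}|W_v(t_v)|^2.
\]
As $C(\pi_v)=1$ outside $S$, Proposition \ref{P:local} now gives Theorem \ref{T:main}.\qed

\section{Calculation of local integrals}\label{S:local}

We fix $v$ and omit it from most of the notation. At a finite place, conjugation by $t_v$ makes $\psi_U$ unramified and multiplies the measure on $U$ by $q^{7\cc}$, while $\mathrm{vol}(U(\o))=q^{-2\cc}$. This accounts for a factor $q^{5\cc}$ in $\alpha$, so we may assume that $\cc=0$.

Let $K$ be $G(\o)$ or $\mathrm U(2)$, with volume $1$. At a real place we work on $\Sp_4(\R)$. Let $I(\lambda)$ be the spherical principal series with trivial central character, and $\phi_\lambda$ its $K$-fixed vector with
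\[
\phi_\lambda(\diag(a_1,a_2,a_0/a_1,a_0/a_2))=|a_1|^{\lambda_1+2}|a_2|^{\lambda_2+1}|a_0|^{-(\lambda_1+\lambda_2+3)/2}.
\]
In products over $l$, the index runs through $\lambda_1,\lambda_2,\lambda_1+\lambda_2,\lambda_1-\lambda_2$. The Gindikin--Karpelevich formula states that
\begin{equation}\label{E:GK}
\int_U\phi_\lambda(w_0u)\,du=\prod_l\frac{\zeta(l)}{\zeta(1+l)}\qquad(\lambda_1>\lambda_2>0).
\end{equation}
At $\lambda=(2,1)$ it shows that $[\phi,\phi^\vee]=\zeta(1)^2\zeta(2)^{-1}\zeta(4)^{-1}\int_K\phi\phi^\vee$. So if $F_v=[R(\cdot)\phi,\phi^\vee]/[\phi,\phi^\vee]$ for vectors in any pair of dual principal series, Lemma \ref{L:ps} gives
\begin{equation}\label{E:alpha}
\alpha=\frac{L(1,\pi,\Ad)}{\zeta(1)^2}\cdot\frac{J(\phi)J^\vee(\phi^\vee)}{\int_K\phi\phi^\vee}.
\end{equation}
For spherical $\pi$ we have $L(1,\pi,\Ad)=\zeta(1)^2\prod_l\zeta(1+l)\zeta(1-l)$.

\subsection{Non-archimedean cases}

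By \cite{CS}, $J(\phi_\lambda)=J^\vee(\phi_\lambda)=\prod_l\zeta(1+l)^{-1}$. Hence $\alpha=1$ when $v\nmid\mathfrak n$.

\begin{lemma}
If $v\mid\mathfrak n$, then $\alpha=q\,\zeta(2)/\zeta(4)$.
\end{lemma}

\begin{proof}
We use the level raising operators of \cite{RS}. Put
\[
d_1=\diag(\varpi^{-1},1,\varpi,1),\quad d_2=\diag(1,\varpi,\varpi,1),\quad d_3=\diag(1,1,\varpi,\varpi),
\]
and $\rho=d_2w_1$, where $w_1$ is the permutation matrix of $(12)(34)$. Then $\rho$ normalizes $\mathrm K(\varpi)$, $\rho^2$ is central, and $G=B\,\mathrm K(\varpi)\sqcup B\rho\,\mathrm K(\varpi)$ \cite[\S 5.1]{RS}. Let $\phi_\lambda^\pm\in I(\lambda)$ be the $\mathrm K(\varpi)$-fixed vector with values $1$ at $1$ and $\pm1$ at $\rho$.

Put $T_\pm=(1\pm R(\rho))\sum_\gamma R(\gamma)$, with $\gamma$ running over $\mathrm K(\varpi)K/K$. Representatives are $d_1$ and the $q$ matrices \eqref{E:u} with $a\in\varpi^{-1}\o/\o$ and $x=y=b=0$. If $\Phi$ is $\phi_\lambda$ or its Whittaker function, it follows that
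\[
T_\pm\Phi(1)=q\Phi(1)+\Phi(d_1)\pm\big(q\Phi(d_2)+\Phi(d_3)\big).
\]
The Whittaker function vanishes at $d_1,d_2,d_3$, since none of them is dominant. With $z_1=q^{(1+\lambda_1+\lambda_2)/2}$ and $z_2=q^{(1+\lambda_1-\lambda_2)/2}$, we obtain
\begin{equation}\label{E:T}
T_\pm\phi_\lambda=q(1\pm z_1)(1\pm z_2)\phi_\lambda^\pm,\qquad J(T_\pm\phi_\lambda)=qJ(\phi_\lambda).
\end{equation}
The same holds for $J^\vee$. For generic $\lambda$, and then for all $\lambda$, this gives
\begin{equation}\label{E:Jpara}
J(\phi_\lambda^-)=J^\vee(\phi_\lambda^-)=\frac{(1+z_1^{-1})(1+z_2^{-1})}{z_1z_2\,\zeta(1+\lambda_1)\zeta(1+\lambda_2)}.
\end{equation}
Integration over $K$ is a $G$-invariant functional on $I(2,1)$, and $\phi_\lambda^-\phi_{-\lambda}^-=\phi_{(2,1)}^+$. So \eqref{E:T} also gives
\[
\int_K\phi_\lambda^-\phi_{-\lambda}^-=\frac{2(q+1)}{q(1+q^2)(1+q)}=\frac2{q(1+q^2)}.
\]

By \cite{RS}, $\pi$ is of type IIa. Up to an unramified twist, which does not affect $\alpha$, it is induced from $\mathrm{St}\otimes|\det|^s$ on the Siegel parabolic subgroup. Thus $\pi\subset I(\lambda)$ for $\lambda=(s+\frac12,s-\frac12)$, and
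\[
L(1,\pi,\Ad)=\zeta(1)\zeta(2)\prod_\pm\zeta(1\pm2s)\zeta(\tfrac32\pm s).
\]
On the Levi factor $\GL_2$, the vector $\phi_\lambda^-$ is Iwahori-fixed with values $1$ and $-q^{-1}$ at $1$ and $w_1$, so it is a Steinberg vector. Hence $\phi_\lambda^-$ spans the line $\pi^{\mathrm K(\varpi)}$, and \eqref{E:alpha} applies to $\phi_\lambda^-$ and $\phi_{-\lambda}^-$. At $\lambda$ and $-\lambda$, the pair $(z_1,z_2)$ is $(q^{1/2+s},q)$ and $(q^{1/2-s},1)$, respectively. By \eqref{E:Jpara},
\[
J(\phi_\lambda^-)J^\vee(\phi_{-\lambda}^-)=2q^{-2}\zeta(1)^2/L(1,\pi,\Ad).
\]
Therefore $\alpha=q(1+q^{-2})=q\,\zeta(2)/\zeta(4)$.
\end{proof}

\subsection{Archimedean cases: principal series}

\begin{lemma}
For type {\rm (PS)}, $\alpha=2^4|W(t_v)|^2$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{E:Ishii}
\mathcal W_\lambda(g)=\tfrac14\prod_l\zeta(1+l)\cdot J(R(g)\phi_\lambda).
\end{equation}
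Both sides are entire, so we may take $\lambda$ generic with $\lambda_1>\lambda_2>0$. The two sides are then proportional, and we compare their leading terms. Let $t=\diag(a_1,a_2,a_1^{-1},a_2^{-1})$, $y_1=a_1/a_2$, and $y_2=a_2^2$. Then
\[
a_1^{-2}a_2^{-1}y_1^{\lambda_1}y_2^{\mu_1}J(R(t)\phi_\lambda)=\int_U\phi_\lambda(w_0u)e(y_1x+y_2y)\,du.
\]
This is continuous and rapidly decreasing for $y_1,y_2\ge0$, with the value \eqref{E:GK} at the origin. By Mellin inversion in \eqref{E:PS}, the corresponding value for $\mathcal W_\lambda$ is the limit of $(s_1-\lambda_1)(s_2-\mu_1)M_\lambda(s_1,s_2)$ at $(\lambda_1,\mu_1)$. At that point the ${}_3F_2$ reduces to Gauss's sum
\[
{}_2F_1(\tfrac{\lambda_1}2,\tfrac{\lambda_2}2;\tfrac{\lambda_1}2+\mu_1;1)=\frac{\Gamma(\frac{\lambda_1}2+\mu_1)\Gamma(\frac{\lambda_1}2)}{\Gamma(\mu_1)\Gamma(\lambda_1)}.
\]
The limit is therefore $\frac14\pi^{-\lambda_1-\mu_1}\Gamma(\frac{\lambda_1}2)\Gamma(\frac{\lambda_2}2)\Gamma(\mu_1)\Gamma(\mu_2)=\frac14\prod_l\zeta(l)$, which proves \eqref{E:Ishii}.

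Conjugation by $\diag(-1,1,1,-1)$ shows that $J$ and $J^\vee$ agree on $R(t_v)\phi_{-\lambda}$. Applying \eqref{E:alpha} to $R(t_v)\phi_{\pm\lambda}$, we get $\alpha=2^4\mathcal W_\lambda(t_v)\mathcal W_{-\lambda}(t_v)$. Since $\pi$ is unitary, $-\lambda$ is Weyl-conjugate to $\bar\lambda$, so $\mathcal W_{-\lambda}(t_v)=\overline{\mathcal W_\lambda(t_v)}$.
\end{proof}

\subsection{Archimedean cases: discrete series}

Put $m=\lambda_1$, $n=-\lambda_2$, and $d=m+n$. The central character is trivial, so $d$ is even and $m\ge n+2$. With the Bessel function $K_\nu(z)=\frac12\int_0^\infty e^{-z(t+1/t)/2}t^\nu\,d^\times t$, define
\[
E(\nu)=2\int_0^\infty t^{(n+1)/2}K_\nu(4\pi\sqrt t)\,e^{-\pi(t+1/t)}\,d^\times t.
\]
This is an even entire function, positive on $\R$. Integrals of this shape occur in Oda's formula \cite{Oda}. In \eqref{E:DS}, substitute
\[
\Gamma(\sigma+n)\Gamma(\sigma)=2\int_0^\infty(4\pi^2t)^{\sigma+n/2}K_n(4\pi\sqrt t)\,d^\times t,\qquad\sigma=\tfrac{s_1+s_2+1}2.
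\]
The integrals over $s_1$ and $s_2$ become $2e^{-\pi/t}$ and $2e^{-\pi t}$. Hence
\begin{equation}\label{E:WDS}
W(1)=2^{m+4}\pi^{(3m+n+5)/2}e^{-2\pi}E(n)>0.
\end{equation}

For $g=\left(\begin{smallmatrix}*&*\\C&D\end{smallmatrix}\right)\in\Sp_4(\R)$, put $M=D-iC$ and
\[
\phi_{\nu,\mu}(g)=(\det M)^{-m}\,|\det M|^{m-1-\mu}\,M_{12}^d\,\big(|M_{11}|^2+|M_{12}|^2\big)^{-(d+1+\nu-\mu)/2}.
\]
This vector lies in the principal series induced from $\mathrm{sgn}^n|\ |^\nu\boxtimes\mathrm{sgn}^m|\ |^\mu$. The group $\mathrm U(2)$ acts on $M$ by right multiplication. So $\phi_{\nu,\mu}$ is a lowest weight vector, of weight $(-m,n)$, in a $K$-type of highest weight $(n,-m)$.

\begin{lemma}\label{L:Jacquet}
Put $s=(n+2+\nu)/2$, $\gamma_+=(2\pi)^m/\Gamma(m)$, and $\gamma_-=2^m\pi$. Then
\[
J(\phi_{\nu,\pm(m-1)})=(-1)^me^{-2\pi}\gamma_\pm\,\frac{\pi^s(2\pi)^{m+\nu}}{\Gamma(s)\Gamma(m+\nu)}\,E(\nu).
\]
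\end{lemma}

\begin{proof}
Both sides are entire, so let $\nu$ be real and large. In the coordinates \eqref{E:u}, put
\[
w=b-ix,\quad z=a-i+xw,\quad y_0=i+w^2/z,\quad P=1+a^2+b^2+x^2.
\]
At $g=w_0u$ we have
\[
M=\begin{pmatrix}a-i&w\\b-xy&y-i\end{pmatrix},\qquad\det M=z(y-y_0),\qquad|M_{11}|^2+|M_{12}|^2=P=|z|^2\Im y_0.
\]
The integral $\int_\R(y-y_0)^{-m}|y-y_0|^{m-1-\mu}e(y)\,dy$ continues to all $\mu$ by bending the contour upward. It is bounded by a power of $P$, locally uniformly in $\mu$, so for large $\nu$ we may continue under the remaining integrals. At $\mu=m-1$ and $\mu=1-m$, the residue at $y_0$ gives the values $i^m\gamma_+e(y_0)$ and $i^m\gamma_-(\Im y_0)^{m-1}e(y_0)$. Thus $J(\phi_{\nu,\pm(m-1)})=i^m\gamma_\pm e^{-2\pi}\mathcal I$, where
\[
\mathcal I=\int_{\R^3}z^{-m}w^d\,e(w^2/z+x)\,P^{-s}\,db\,da\,dx.
\]

For fixed $a$ and $x$, move $w$ from $\R-ix$ to $\R$. In the strip between these lines we have $\Im z\le-1$, the polynomial $P=1+a^2+w(w+2ix)$ has real part at least $1+a^2+(\Re w)^2$, and $\Im(w^2/z)$ is bounded. So the shift is allowed. Now replace $(a,x)$ by $p=a-i$ and $z$, both on $\R-i$. Then
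\[
x=(z-p)/w,\qquad P=p^2+w^2+2iz,\qquad da\,dx=|w|^{-1}dp\,dz.
\]
Insert
\[
P^{-s}=\frac{\pi^s}{\Gamma(s)|w|^{2s}}\int_0^\infty t^se^{-\pi tP/w^2}\,d^\times t.
\]
The fourfold integral converges absolutely, since $m\ge2$, $|e(w^2/z)|\le1$, and $\Re P=1+a^2+w^2$. The integral over $p$ is Gaussian and equals $|w|t^{-1/2}e^{-\pi/t}$. The integral over $z$ equals $|w|^{2-2m}\beta(w-t)$, where
\[
\beta(y)=\int_{\R-ih}z^{-m}e(1/z+yz)\,dz\qquad(\text{any }h>0).
\]
We have $\beta(y)\ll h^{1-m}e^{2\pi hy}$ for every $h$. So $\beta$ vanishes for $y\le0$ and is $O(y^{m-1})$ for $y>0$. Collecting the powers of $w$, we find
\[
\mathcal I=\frac{\pi^s}{\Gamma(s)}\int_0^\infty t^{s-1/2}e^{-\pi(t+1/t)}\int_0^\infty(t+y)^{-m-\nu}\beta(y)\,dy\,d^\times t.
\]
Fourier inversion gives $\int_0^\infty\beta(y)e^{-2\pi hy}\,dy=i^mh^{-m}e^{-2\pi/h}$. Writing $(t+y)^{-m-\nu}$ as a gamma integral, we see that the inner integral is
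\[
\frac{i^m(2\pi)^{m+\nu}}{\Gamma(m+\nu)}\int_0^\infty h^\nu e^{-2\pi(ht+1/h)}\,d^\times h
=\frac{i^m(2\pi)^{m+\nu}}{\Gamma(m+\nu)}\cdot2t^{-\nu/2}K_\nu(4\pi\sqrt t).
\]
The lemma follows, since $s-\frac12-\frac\nu2=\frac{n+1}2$.
\end{proof}

\begin{lemma}
For type {\rm (DS)}, $\alpha=(d+1)\,2^{-d-5}\pi^{-3m-n-5}\,W(1)^2$.
\end{lemma}

\begin{proof}
Let $D_m^-$ be the discrete series of $\SL_2(\R)$ with highest weight $-m$. Then $D_{(n,-m)}$ embeds in the representation $I$ induced from $\mathrm{sgn}^n|\ |^n\boxtimes D_m^-$ on the Klingen parabolic subgroup. For $n>0$ see \cite[Theorem 10.1]{Mu} or \cite[Lemma 4.2]{HN}. For $n=0$, the representation $I$ is unitary and this is Schmid's identity \cite[Theorem 12.34]{Kn}.

The $K$-type $(n,-m)$ has only one weight whose second entry is at most $-m$. By Frobenius reciprocity it occurs only once in $I$. The vector $\phi=\phi_{n,m-1}$ belongs to $I$: on the Levi factor $\SL_2(\R)$, each of its $K$-translates is a multiple of $\left(\begin{smallmatrix}*&*\\ \gamma&\delta\end{smallmatrix}\right)\mapsto(\delta-i\gamma)^{-m}$, which generates $D_m^-$. Hence $\phi$ corresponds to $f_v$.

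Put $\phi^\vee=\overline{\phi_{-n,1-m}}$. It lies in the dual principal series and has the dual $K$-type and weight, so \eqref{E:alpha} applies. We have $\zeta(1)=1$ and
\[
\int_K\phi\phi^\vee=\int_{\mathrm U(2)}|M_{12}|^{2d}\,dM=\frac1{d+1}.
\]
Put $\Gamma_0=\Gamma(m+n)\Gamma(m-n)\Gamma(m)\Gamma(n+1)$. Lemma \ref{L:Jacquet} gives
\[
J(\phi)J^\vee(\phi^\vee)=2^m\pi^{n+3}(2\pi)^{3m}\,\Gamma_0^{-1}\,e^{-4\pi}E(n)^2.
\]
The $L$-parameter of $\pi$ is the sum of those of the discrete series of $\PGL_2(\R)$ of weights $m+n$ and $m-n$. Taking its symmetric square, with $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$, we get
\[
L(1,\pi,\Ad)=\zeta(2)^2\,\Gamma_\C(m+n)\Gamma_\C(m-n)\Gamma_\C(m)\Gamma_\C(n+1)=2^4\pi^{-2}(2\pi)^{-3m-n-1}\Gamma_0.
\]
Therefore $\alpha=(d+1)\,2^{m-n+3}e^{-4\pi}E(n)^2$. Comparison with \eqref{E:WDS} gives the lemma.
\end{proof}

Proposition \ref{P:local} is now proved in all four cases.

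\section{Convergence lemmas}\label{S:conv}

\subsection{Proof of Lemma \ref{L:reg}}

We treat the product of the real places as one split real group. Consider first either that group or a single finite place. Write $\psi_U=\psi\circ\ell$, with $\ell$ a homomorphism from $U$ to $\R$ or to $k_v$. Let $\delta_t$ be conjugation by the element of the adjoint torus on which every simple root takes the value $t$. Then $\ell(\delta_tu)=t\ell(u)$. For $|t|\ge1$, the map $\delta_t$ is non-expanding on the opposite Borel subgroup $B^-$.

In the real case, let $t_0=2$ and let $h_0\in C_c^\infty(U)$ be factorizable, with values in $[0,1]$, and equal to $1$ near the identity. In the finite case, let $t_0=\varpi^{-1}$ and $h_0=\mathbf 1_{U(\o)}$. Put $h_j=h_0\circ\delta_{t_0}^{-j}$. With $t=t_0^j$, the difference of the integrals for $h_{j+1}$ and $h_j$ is a fixed power of $|t|$ times
\begin{equation}\label{E:shell}
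\int_UF(\delta_tu)\,(h_1-h_0)(u)\,\psi(-t\ell(u))\,du.
\end{equation}
The support of $h_1-h_0$ is compact and avoids the identity.

For $Y\in\mathfrak b^-$ and small $s$, write $u\exp(sY)=b_su_s$ with $b_s\in B^-$ and $u_s\in U$. Then $u\mapsto u_s$ is a local flow on $U$. Under a non-degenerate invariant form on the Lie algebra, $\ell$ corresponds to a regular nilpotent element $X\in\mathfrak u^-$, and
\[
\tfrac d{ds}\ell(u_s)\big|_{s=0}=(X,\Ad(u)Y).
\]
If this vanishes for all $Y$, then $X\in\Ad(u)\mathfrak u^-$. A regular nilpotent element lies in only one Borel subalgebra, so this forces $u=1$. By a partition of unity, we may therefore assume that $\ell$ is a coordinate along the lines of one such flow, throughout the support in \eqref{E:shell}. Along these lines,
\[
F(\delta_tu_s)=F\big(\delta_t(b_s^{-1})\cdot\delta_tu\cdot\delta_t(\exp sY)\big).
\]

In the finite case, the right-hand side is independent of small $s$, uniformly in $|t|\ge1$. So \eqref{E:shell} vanishes for all $j\ge j_0$, where $j_0$ depends only on the compact open subgroup fixing $F$. In the real case, all its derivatives in $s$ are $O(t^{m'})$, with $m'$ independent of their order. Repeated integration by parts shows that \eqref{E:shell} is $O(t^{-A})$ for every $A$, uniformly on the family. The differences are thus uniformly summable.

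For general $S$, take the product of the functions $h_j$. The integrals at the finite places stabilize at a bounded index, and the real estimate applies to what remains.\qed

\subsection{Proof of Lemma \ref{L:conv}}

We estimate each place separately, using the Cartan decomposition. Let $a_1\ge a_2\ge1$ be the two largest singular values of $g\in G_1(k_v)$ on $V$. Since $G_1$ acts linearly on $V^r$,
\[
|(\omega(g,1)\varphi,\varphi')_{L^2}|\ll(a_1a_2)^{-r}.
\]
At a real place, the implied constant is a product of Schwartz seminorms of $\varphi$ and $\varphi'$.

The Haar density is $O(a_1^{2r-2}a_2^{2r-4})$ for both pairs. Since $\Pi_v$ is unitary and generic, its exponents are $\pm\epsilon_1,\pm\epsilon_2$ with $0\le\epsilon_2\le\epsilon_1<\frac12$. The Langlands exponents of $\pi_{1,v}$ are then $\epsilon_1\pm\epsilon_2$, up to sign. The standard bound for matrix coefficients of a Langlands quotient gives $F_f(g)\ll a_1^{1-r+\epsilon}a_2^{2-r}$ for any $\epsilon$ with $2\epsilon_1<\epsilon<1$. The product of the three bounds is $a_1^{\epsilon-1}a_2^{-2}$, which is integrable for $d^\times a_1\,d^\times a_2$. This gives convergence and continuity, uniformly in $C$. Tameness follows on replacing $\varphi$ and $\varphi'$ by their derivatives and $G_2$-translates, because the Weil representation has moderate growth.\qed

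\begin{thebibliography}{LMM}
\bibitem[AS]{AS} M. Asgari and F. Shahidi, \emph{Generic transfer from $\GSp(4)$ to $\GL(4)$}, Compos. Math. 142 (2006).
\bibitem[CS]{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II}, Compos. Math. 41 (1980).
\bibitem[CI]{CI} S.-Y. Chen and A. Ichino, \emph{On Petersson norms of generic cusp forms and special values of adjoint $L$-functions for $\GSp_4$}, Amer. J. Math. 145 (2023).
\bibitem[FM]{FM} M. Furusawa and K. Morimoto, \emph{On the Gross--Prasad conjecture with its refinement for $(\SO(5),\SO(2))$ and the generalized B\"ocherer conjecture}, arXiv:2205.09503.
\bibitem[Ga]{Gan} W. T. Gan, \emph{Trilinear forms and triple product epsilon factors}, Int. Math. Res. Not. (2008).
\bibitem[GI]{GI} W. T. Gan and A. Ichino, \emph{On endoscopy and the refined Gross--Prasad conjecture for $(\SO_5,\SO_4)$}, J. Inst. Math. Jussieu 10 (2011).
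\bibitem[GQT]{GQT} W. T. Gan, Y. Qiu, and S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. 198 (2014).
\bibitem[GT]{GT} W. T. Gan and S. Takeda, \emph{The local Langlands conjecture for $\GSp(4)$}, Ann. of Math. 173 (2011).
\bibitem[HN]{HN} S. Horinaga and H. Narita, \emph{Cuspidal components of Siegel modular forms for large discrete series representations of $\Sp_4(\R)$}, arXiv:2301.11552.
\bibitem[HPS]{HPS} R. Howe and I. Piatetski-Shapiro, \emph{Some examples of automorphic forms on $\Sp_4$}, Duke Math. J. 50 (1983).
\bibitem[Is]{Is} T. Ishii, \emph{On principal series Whittaker functions on $\Sp(2,\R)$}, J. Funct. Anal. 225 (2005).
\bibitem[Kn]{Kn} A. W. Knapp, \emph{Representation theory of semisimple groups}, Princeton Univ. Press, 1986.
\bibitem[LM]{LM} E. Lapid and Z. Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, J. Number Theory 146 (2015).
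\bibitem[LMM]{LMM} E. Lapid, Z. Mao, and K. Morimoto, \emph{Whittaker coefficients of cuspidal representations of symplectic and even orthogonal groups}, arXiv:2612.17567.
\bibitem[Mo]{Mo} T. Moriyama, \emph{Entireness of the spinor $L$-functions for certain generic cusp forms on $\GSp(2)$}, Amer. J. Math. 126 (2004).
\bibitem[Mu]{Mu} G. Mui\'c, \emph{Intertwining operators and composition series of generalized and degenerate principal series for $\Sp(4,\R)$}, Glas. Mat. Ser. III 44 (2009).
\bibitem[Od]{Oda} T. Oda, \emph{An explicit integral representation of Whittaker functions on $\Sp(2;\R)$ for the large discrete series representations}, Tohoku Math. J. 46 (1994).
\bibitem[PSR]{PSR} I. Piatetski-Shapiro and S. Rallis, \emph{$L$-functions for the classical groups}, in Lecture Notes in Math. 1254, Springer, 1987.
\bibitem[RS]{RS} B. Roberts and R. Schmidt, \emph{Local newforms for $\GSp(4)$}, Lecture Notes in Math. 1918, Springer, 2007.
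\bibitem[SV]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).
\bibitem[So]{So} D. Soudry, \emph{A uniqueness theorem for representations of $\GSO(6)$ and the strong multiplicity one theorem for generic representations of $\GSp(4)$}, Israel J. Math. 58 (1987).
\bibitem[Wa]{Wa} N. R. Wallach, \emph{Real reductive groups II}, Academic Press, 1992.
\end{thebibliography}
\end{document}
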